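# Entanglement and information in the ordered phase of the infinite-range open quantum Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinite-range Ising model with spontaneous emission has been reported to have two striking properties: its entanglement is largest at the phase transition, and its mutual information grows logarithmically with system size throughout the ordered phase. We determine the steady state of the ordered phase rigorously in the thermodynamic limit and find that neither property holds. Each symmetry-broken state converges, in trace norm and in entropy, to a Gaussian state of an oscillator and a classical variable, the length of the total spin. This gives closed formulas for the mutual information, logarithmic negativity, quantum Fisher information and spin squeezing. The mutual information has a finite limit, so there is no hidden criticality. The entanglement exceeds its critical value inside the ordered phase, and the squeezing passes the 3 dB limit. A sum rule gives the sharp bounds, 1 for the negativity and 4 for the Fisher information density, twice the critical values.

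## I. Introduction

Local dissipation usually destroys entanglement, but a driven system can keep some of it in its steady state. How much survives, and how this depends on a nearby phase transition, is hard to determine because entanglement and information are nonlinear in the density matrix. The infinite-range driven-dissipative Ising model (iDDIM) is a standard test case [1,2].

Paz, Maves, Kamar, Safavi-Naini and Maghrebi [1] solved its normal phase with covariance matrices and studied the ordered phase numerically. At the transition they found the logarithmic negativity $E_{\mathcal N}=1/2$, the Fisher information density $f=2$ and the squeezing parameter $\xi=1/2$, and they reported these values to be extremal over the phase diagram. They also reported a mutual information growing as $\log N$ throughout the ordered phase, which they called hidden criticality. They left an analytical treatment of that phase open, and asked whether a steady state with local decay can pass the 3 dB limit $\xi=1/2$.

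Several related tools exist. Linearized fluctuations about a mixed mean-field state are treated in Refs. [3–6], and Barberena [6] represents the fluctuating spin length by an additional mode. Lee and Chan [3] found squeezing limited to about $1/2$ in a related Ising model. Ref. [7] obtains the extensive part of the multipartite information from mean-field theory. For *product* states of mixed qubits, convergence to a classical variable and an oscillator is the local asymptotic normality of Guţă, Janssens and Kahn [8]. Convergence of correlation functions does not by itself control the entropy of the interacting steady state to order one, so it cannot exclude a hidden criticality. We prove the stronger convergence that is needed.

Our results hold at every point of the ordered phase as $N\to\infty$.

1. The mutual information of two macroscopic blocks converges to the finite value (11).
2. The negativity and the Fisher information converge to (13) and (15). Their suprema over the ordered phase are exactly $1$ and $4$.
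3. On the part of the phase boundary with $\Delta<J$, the entanglement keeps increasing after the transition is crossed.
4. The squeezing passes 3 dB in an open region and reaches about 5 dB.

Section II defines the model. Section III gives the covariance matrix and the limit theorem. Sections IV and V apply the theorem to information and entanglement, and Sec. VI concludes. The appendices contain the technical proofs.

## II. Model

With $S_a=\sum_{i=1}^N\sigma_i^a$ and $J,\Delta,\Gamma>0$, the iDDIM is
$$
H=-\frac JN S_x^2+\Delta S_z,\qquad
\mathcal L\rho=-i[H,\rho]+\Gamma\sum_i\Big(\sigma_i^-\rho\,\sigma_i^+-\tfrac12\{\sigma_i^+\sigma_i^-,\rho\}\Big). \tag{1}
$$
The support of a steady state is invariant under every $\sigma_i^-$, so it contains $|{\downarrow\cdots\downarrow}\rangle$. Two distinct steady states would yield two with orthogonal supports, so the steady state $\rho$ is unique. It is therefore invariant under permutations and under $\sigma^{x,y}\to-\sigma^{x,y}$.

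Below, $N$ is large. The positive constants $c,C$, and those implicit in $\lesssim$, do not depend on $N$.

### A. Mean field

The mean-field flow of $\mathbf m=(x,y,z)$ is
$$
\dot{\mathbf m}=\mathbf F(\mathbf m)=2\Delta\,\mathbf e_z\times\mathbf m+4Jx\,\mathbf m\times\mathbf e_x-\tfrac\Gamma2(x,\,y,\,2+2z).
$$
We use the parameters
$$
\kappa=\frac{\Gamma}{4\Delta},\qquad k=\kappa^2,\qquad \zeta=\frac{\Gamma^2+16\Delta^2}{32J\Delta},\qquad \eta=1-\zeta .
$$
The ordered phase is the region $\kappa>0$, $0<\eta<1$, and the transition is at $\eta=0$. Set $\mathbf e_1=(1,-\kappa,0)/\sqrt{1+k}$ and $\mathbf e_2=(\kappa,1,0)/\sqrt{1+k}$. The fixed points are $\mathbf m_0=-\mathbf e_z$ and
$$
\mathbf m_\pm=\pm r\,\mathbf e_1-\zeta\,\mathbf e_z,\qquad r=\sqrt{2\eta\zeta},\qquad s=|\mathbf m_\pm|=\sqrt{1-\eta^2}. \tag{2}
$$
Their $x$ components are $\pm x_0$, with $x_0=r/\sqrt{1+k}$.

Outside the appendices, $\mathbf m$ now means $\mathbf m_+$. The state $\tau=(1+\mathbf m\cdot\boldsymbol\sigma)/2$ has full rank. We also use the right-handed frame formed by $\mathbf e_2$, $\mathbf e_3=(\zeta\mathbf e_1+r\mathbf e_z)/s$ and $\mathbf e_\parallel=\mathbf m/s$.

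### B. Gaussian fluctuations

At a fixed point, let $\mathsf A$ be the Jacobian of $\mathbf F$, and let $\mathsf A_0$ be the Jacobian with the field $4Jx$ held fixed. The single-spin covariance is $\mathsf C_0=1-\mathbf m\mathbf m^T$. The noise matrix is
$$
\mathsf D=-\mathsf A_0\mathsf C_0-\mathsf C_0\mathsf A_0^T=\Gamma\big[\mathrm{diag}(1,1,2)+\mathbf e_z\mathbf m^T+\mathbf m\mathbf e_z^T\big].
$$
At $\mathbf m_+$, in the frame $(\mathbf e_1,\mathbf e_2,\mathbf e_z)$ and with $w=r/\zeta$,
$$
\mathsf A=2\Delta\begin{pmatrix}0&k-1&-\kappa w\\0&-2\kappa&w\\2\kappa w&(k-1)w&-2\kappa\end{pmatrix},\qquad
\mathsf D=\Gamma\begin{pmatrix}1&0&r\\0&1&0\\r&0&2\eta\end{pmatrix}. \tag{3}
$$
The characteristic polynomial of $\mathsf A$ is $(\mu+\Gamma)[\mu^2+\Gamma\mu+4\Delta^2(1+k)w^2]$, so $\mathsf A$ is stable. Also $\mathsf D>0$. Hence the Lyapunov equation
$$
\mathsf A\mathsf C+\mathsf C\mathsf A^T+\mathsf D=0 \tag{4}
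$$
has a unique solution, and $\mathsf C>0$.

## III. Covariance matrix method in the ordered phase

### A. Covariance matrix

Put $q=(\eta+2k)/[\eta+k(4-3\eta)]$. Substitution shows that Eq. (4) is solved by
$$
\begin{aligned}
\mathsf C_{11}&=\frac{\zeta(1+k)}{4\eta}+\eta-\frac12-k+(\zeta+k)q,&
\mathsf C_{12}&=\kappa\big(\tfrac12-\eta q\big),&
\mathsf C_{22}&=\tfrac12+\eta q,\\
\mathsf C_{1z}&=\frac1w\Big[\frac{1+k}2-(k-1)\eta q\Big],&
\mathsf C_{2z}&=\kappa rq,&
\mathsf C_{zz}&=\eta+\frac{1+k}2 .
\end{aligned}\tag{5}
$$
As $\eta\to0$ at fixed $\kappa$, we have $\mathsf C_{22}=(1+\eta)/2+O(\eta^2)$. Up to relative errors $O(\eta)$,
$$
\begin{gathered}
\mathsf C_{23}\simeq\frac\kappa2,\qquad \mathsf C_{33}\simeq\frac{1+k}{4\eta},\qquad \mathsf C_{\parallel\parallel}\simeq\frac{\eta^2(3+k)}2,\\
\mathsf C_{2\parallel}\simeq-\frac{r\eta(1+3k)}{8\kappa},\qquad \mathsf C_{3\parallel}\simeq-\frac{r(1+k)}4 .
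\end{gathered}\tag{6}
$$

### B. Limit theorem

Let $P_\pm$ project onto $S_x\gtrless0$, and define the symmetry-broken states $\rho_\pm=P_\pm\rho P_\pm/\mathrm{Tr}(P_\pm\rho)$.

On a block of $n$ spins, the reduced state of $\rho_+$ has the form $\bigoplus_j\rho(j)\otimes 1/d_j$. Here $\rho(j)$ acts on the spin-$j$ space, and $d_j$ is the multiplicity of that space. We quantize along $\mathbf e_\parallel$ and identify $|j,j-\ell\rangle$ with the Fock state $|\ell\rangle$ of a mode $a$.

Define the operator-valued density
$$
\varrho_N(t)=\frac{\sqrt n}2\,\rho(j)
$$
for $t$ in the cell of width $2/\sqrt n$ centered at $(2j-ns)/\sqrt n$. For two blocks, the same construction gives two variables $t$ and two modes. The fluctuation operator $\mathbf y=(\mathbf S-n\mathbf m)/\sqrt n$ of a block has the limiting form
$$
y_2=\sqrt s\,(a+a^\dagger),\qquad y_3=-i\sqrt s\,(a-a^\dagger),\qquad y_\parallel=t. \tag{7}
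$$

**Theorem.** Fix a point of the ordered phase. Consider one block, or two disjoint blocks, labeled $X$, with sizes $n_X/N\to\lambda_X>0$.

**(a)** We have $\|\rho-\frac12(\rho_++\rho_-)\|_1\le e^{-cN}$. In $\rho_\pm$, the sign of $S_x$ on each block is $\pm$, except with probability at most $e^{-cN}$.

**(b)** We have $\int\|\varrho_N(t)-\varrho(t)\|_1\,dt\to0$. Here $\varrho$ is the centered Gaussian state of the variables (7) with symmetrized covariance
$$
\mathrm{Cov}(\mathbf y^X,\mathbf y^{X'})=\delta_{XX'}\mathsf C_0+\sqrt{\lambda_X\lambda_{X'}}\,(\mathsf C-\mathsf C_0). \tag{8}
$$
Every moment of $\mathbf y^X$, $t_X$ and $\ell_X$ is bounded uniformly in $N$.

**(c)** For one block, $\int\mathrm{Tr}\,\varrho_N\log\varrho_N\,dt\to\int\mathrm{Tr}\,\varrho\log\varrho\,dt$.

The proof occupies Appendices A–C.

In the state $\varrho$, the variables $t$ are classical and Gaussian. Given $t$, the modes are in a displaced Gaussian state whose covariance is the Schur complement of the longitudinal entries. For the whole system, this conditional covariance is
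$$
\mathsf M_{ab}=\mathsf C_{ab}-\frac{\mathsf C_{a\parallel}\mathsf C_{b\parallel}}{\mathsf C_{\parallel\parallel}},\qquad a,b\in\{2,3\}. \tag{9}
$$
Each block can measure its own spin length without disturbing the state. The entanglement is therefore determined by $\mathsf M$. This differs from the prescription of discarding the longitudinal fluctuation [5].

## IV. Entropy and information

A block containing a fraction $\lambda$ of the spins has covariance $\mathsf C_\lambda=(1-\lambda)\mathsf C_0+\lambda\mathsf C$. Its longitudinal variance and conditional symplectic eigenvalue are
$$
v_\lambda=\mathbf e_\parallel^T\mathsf C_\lambda\mathbf e_\parallel,\qquad \nu_\lambda=\sqrt{\det\mathsf C_\lambda/(s^2v_\lambda)} .
$$
Up to a constant, the entropy of $\varrho$ is [9]
$$
\mathcal S(\lambda)=\tfrac12\log v_\lambda+\frac{\nu_\lambda+1}2\log\frac{\nu_\lambda+1}2-\frac{\nu_\lambda-1}2\log\frac{\nu_\lambda-1}2 . \tag{10}
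$$

Let $D_X$ be the relative entropy of the reduced state of $\rho_+$ on $X$ with respect to $\tau^{\otimes n}$. The multiplicities cancel, so
$$
D_X=\int\mathrm{Tr}\,\varrho_N(\log\varrho_N-\log\gamma_N)\,dt,
$$
where $\gamma_N$ is the density of $\tau^{\otimes n}$. For $|t|\le c\sqrt n$, Stirling's formula gives
$$
\log\gamma_N=\text{const}-\frac{t^2}{2\eta^2}-\ell\log\frac{1+s}{1-s}+O\Big(\frac{1+|t|^3}{\sqrt n}\Big).
$$
Elsewhere $\log\gamma_N=O(n)$. The terms other than the error are $\log\gamma$, where $\gamma$ is the Gaussian state with covariance $\mathsf C_0$.

By the moment bounds, $-\int\mathrm{Tr}\,\varrho_N\log\gamma_N$ converges to $-\int\mathrm{Tr}\,\varrho\log\gamma$. This limit is affine in $\lambda$, and at $\lambda=0$ it equals the entropy of $\gamma$. Part (c) then gives
$$
D_X\to\mathcal S(0)-\mathcal S(\lambda_X)+\text{const}\cdot\lambda_X .
$$

The mutual information of $\rho_+$ is exactly $D_{A\cup B}-D_A-D_B$, so the linear terms cancel. By part (a), the states $\rho_\pm$ are orthogonal on every macroscopic block up to exponentially small errors. Fannes' inequality shows that mixing them adds $\log2+o(1)$ to each of the three entropies. Therefore
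$$
\boxed{\ \lim_{N\to\infty}I_{AB}=\log2+\mathcal S(\lambda_A)+\mathcal S(\lambda_B)-\mathcal S(\lambda_A+\lambda_B)-\mathcal S(0).\ } \tag{11}
$$

This is finite at every point of the ordered phase. The growth seen in the finite-size simulations of Ref. [1] cannot persist as $N\to\infty$. Ref. [1] suggested that the mixture of angular-momentum sectors might cause such growth. That mixture does add $\frac12\log N$ to each entropy, but the multiplicities $d_j$ remove the same amount.

Near the transition, Eq. (6) shows that $v_\lambda$ is of order $\eta^2$, and that $\nu_\lambda$ is of order $\eta^{-1/2}$ for $\lambda>0$. The limit (11) is then $\frac12\log(1/\eta)+O(1)$. It diverges on approaching the transition, as in the thermal model [10].

## V. Entanglement measures

The negativity and the Fisher information are both controlled by
$$
f_*=\frac{s^2}{\mu_1}=\max_{|\mathbf n|=1}(\mathbf n\times\mathbf m)^T\mathsf C^{-1}(\mathbf n\times\mathbf m), \tag{12}
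$$
where $\mu_1\le\mu_2$ are the eigenvalues of $\mathsf M$. The two expressions agree because $\mathsf M^{-1}$ is the transverse block of $\mathsf C^{-1}$.

### A. Logarithmic negativity

Split the system into equal halves. Appendix D shows that $E_{\mathcal N}=\log_2\|\rho^{T_B}\|_1$ converges to the negativity of the conditional two-mode Gaussian state.

By Eq. (8), the combinations $(\mathbf y^A\pm\mathbf y^B)/\sqrt2$ are uncorrelated. Their conditional transverse covariances are $\mathsf M$ and the identity. Rotate the transverse axes to diagonalize $\mathsf M$. Partial transposition then exchanges one quadrature between the two combinations, and the symplectic eigenvalues become $\sqrt{\mu_1}/s$ and $\sqrt{\mu_2}/s$.

The uncertainty relation $\mu_1\mu_2\ge s^2$ makes the second of these larger than one. Hence [9]
$$
\boxed{\ \lim_{N\to\infty}E_{\mathcal N}=\tfrac12\log_2\max(1,f_*).\ } \tag{13}
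$$

Inserting Eq. (6) into Eq. (9), and using $\mu_1=\mathsf M_{22}-\mathsf M_{23}^2/\mathsf M_{33}+O(\eta^2)$, gives
$$
f_*=2+\eta\,\frac{(k-1)(k^2+16k-1)}{8k(1+k)}+O(\eta^2). \tag{14}
$$
The universal value $E_{\mathcal N}=1/2$ of Ref. [1] is recovered from the ordered side. On the boundary, however, $k=(2J-\Delta)/\Delta$. The slope in Eq. (14) is positive whenever $\Delta<J$, so the negativity goes on increasing past the transition there.

Ref. [1] observed an overshoot at small $\Delta$ and attributed it to the numerical method. Equation (14) shows that an overshoot in that region exists in the thermodynamic limit.

### B. Quantum Fisher information

Let $f_{\mathbf n}$ be the Fisher information per spin for the generator $\mathbf n\cdot\mathbf S/2$. Appendix D shows that it converges to its Gaussian value. A rotation shifts the mean of $\mathbf y$ at the rate $\sqrt N\,\mathbf n\times\mathbf m$, so the Gaussian displacement formula [11] gives
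$$
\boxed{\ f_{\mathbf n}(\rho_+)\to\phi(\mathbf n)=(\mathbf n\times\mathbf m)^T\mathsf C^{-1}(\mathbf n\times\mathbf m),\qquad f_{\mathbf n}(\rho)\to\tfrac12[\phi(\mathbf n)+\phi(\bar{\mathbf n})],\ } \tag{15}
$$
where $\bar{\mathbf n}=(-n_x,-n_y,n_z)$. We now find the sharp bound on these quantities.

**Upper bound.** Multiply Eq. (4) by $\mathsf C^{-1}$ and take the trace. Since $\mathrm{tr}\,\mathsf A=-2\Gamma$, we obtain the sum rule
$$
\mathrm{tr}(\mathsf D\mathsf C^{-1})=4\Gamma. \tag{16}
$$
Let $\mathbf u=s(\cos\vartheta\,\mathbf e_2+\sin\vartheta\,\mathbf e_3)$. Equation (3) gives
$$
\Gamma\,\mathbf u^T\mathsf D^{-1}\mathbf u=s^2\cos^2\vartheta+\zeta\sin^2\vartheta\le s^2 .
$$
Thus $\mathbf u\mathbf u^T\le s^2\mathsf D/\Gamma$, and the two sides differ because their ranks differ. Taking the trace against $\mathsf C^{-1}$ yields
$$
\boxed{\ f_*<4s^2=4(1-\eta^2).\ } \tag{17}
$$
In particular, the limiting negativity vanishes when $s\le1/2$.

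**Sharpness.** Let $\kappa\to\infty$ at fixed $\eta$, and divide the components $1$ and $z$ of the fluctuations by $\kappa$. In units of $\Gamma/2$, the matrices (3) tend to
$$
\mathsf A_\infty=\begin{pmatrix}0&1&-w\\0&-2&w\\2w&w&-2\end{pmatrix},\qquad \mathsf D_\infty=2\,\mathbf e_2\mathbf e_2^T .
$$
The matrix $\mathsf A_\infty$ is stable, with characteristic polynomial $(\mu+2)(\mu^2+2\mu+w^2)$. The vectors $\mathbf e_2$, $\mathsf A_\infty\mathbf e_2$, $\mathsf A_\infty^2\mathbf e_2$ have determinant of modulus $w^3\ne0$. The rescaled covariance therefore converges to a positive definite matrix.

The sum rule now gives $(\mathsf C^{-1})_{22}\to4$. Consequently
$$
f_*\to4s^2,\qquad \phi(\mathbf e_1)=\zeta^2(\mathsf C^{-1})_{22}\to4\zeta^2 .
$$
The second limit also applies to the symmetric state $\rho$, because $\bar{\mathbf e}_1=-\mathbf e_1$. Letting $\eta\to0$ afterwards, we conclude that over the ordered phase
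$$
\sup\lim_{N\to\infty}E_{\mathcal N}=1,\qquad \sup\lim_{N\to\infty}f_{\mathbf n}(\rho)=4 . \tag{18}
$$
Values $f_{\mathbf n}>3$ certify entanglement among at least four spins [12].

The sum rule also explains the factor of two. In the normal phase only the two transverse directions fluctuate, each damped at the rate $\Gamma/2$. The same trace identity then gives the relation $f_x+f_y=2$ of Ref. [1]. In the ordered phase a third direction fluctuates and doubles the total damping, and at large $\kappa$ a single quadrature receives the whole gain.

The derivation of Eq. (17) uses little about $H$. The mean-field flow of any Hamiltonian $Nh(\mathbf S/N)$ is divergence-free and preserves $|\mathbf m|$. So $\mathrm{tr}\,\mathsf A=-2\Gamma$ and $r^2=2\eta\zeta$ at every fixed point, with $\zeta=-z$. Equation (17) therefore bounds the solution of Eq. (4) at any linearly stable fixed point with $0<s<1$. We prove convergence of the quantum state only for the iDDIM.

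### C. Spin squeezing

The Wineland parameter $\xi$ of $\rho_+$ is the smallest variance perpendicular to the mean spin, divided by $|\langle\mathbf S\rangle|^2/N$. Part (b) implies convergence of second moments, so
$$
\lim_{N\to\infty}\xi=\frac{\mathsf C_{22}+\mathsf C_{33}-\sqrt{(\mathsf C_{22}-\mathsf C_{33})^2+4\mathsf C_{23}^2}}{2s^2}\ \ge\ \frac1{f_*}>\frac1{4s^2}. \tag{19}
$$
Near the boundary, Eq. (6) gives
$$
\lim_{N\to\infty}\xi=\frac12-\frac\eta2\,\frac{k-1}{k+1}+O(\eta^2).
$$
The 3 dB limit is thus passed immediately inside the ordered phase wherever $\Delta<J$.

For example, take $\Delta=2J/15$ and $\Gamma=8J/5$, so that $\kappa=3$ and $\eta=1/3$. In the frame $(\mathbf e_1,\mathbf e_2,\mathbf e_z)$,
$$
\mathsf C=\frac1{123}\begin{pmatrix}285&102&395\\102&89&165\\395&165&656\end{pmatrix}.
$$
This gives $\xi\approx0.416$, $f_*\approx2.41$ and $E_{\mathcal N}\approx0.63$.

As $\kappa\to\infty$, Eq. (19) tends to
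$$
\frac{(4+\eta)(4-11\eta+8\eta^2+3\eta^3)}{2(1-\eta^2)(4-3\eta)(4-3\eta+2\eta^2+\eta^3)} .
$$
At $\eta=2/5$ this is approximately $0.315$, or 5.0 dB. Equation (19) excludes squeezing beyond 6 dB.

## VI. Conclusion

In the ordered phase, the steady state of the iDDIM is a mixture of two states, each Gaussian in a transverse mode and in the spin length. Its mutual information is bounded. Its entanglement takes the known universal values at the transition but is largest inside the ordered phase, where the negativity and the Fisher information approach twice those values. Spontaneous emission is compatible with steady-state squeezing beyond 3 dB, without engineered dissipation.

All limits are taken at fixed parameters, and we have not estimated how large $N$ must be to observe them. The critical line itself and power-law interactions are not covered.

## Appendix A: Concentration and Gaussian fluctuations

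We measure every spin with an informationally complete measurement. This turns $\mathcal L\rho=0$ into an identity for a classical probability distribution, to which a Lyapunov-function argument applies.

**1. The measurement.** At $\mathbf m_0$, the Jacobian has the eigenvalue $\mu_0=2\sqrt{\Delta(2J-\Delta)}-\Gamma/2>0$. Its unit left eigenvector $\mathbf u$ lies in the $xy$ plane. Choose $b_0>1$ with
$$
d_0=\Gamma/2-\mu_0(b_0^2-1)>0 .
$$
Let $\mathcal T$ be the tetrahedron with vertices $\mathbf b=b_0\mathbf u\pm L\,\mathbf e_z\times\mathbf u$ and $\mathbf b=-b_0\mathbf u\pm L\,\mathbf e_z$. For large $L$ it contains the Bloch ball.

Its barycentric coordinates $\pi_{\mathbf b}$ then define a measurement with effects $\pi_{\mathbf b}(\boldsymbol\sigma)\ge0$. The map $\Phi\varphi=\sum_{\mathbf b}\varphi(\mathbf b)\pi_{\mathbf b}(\boldsymbol\sigma)$ is invertible, with $\Phi1=1$ and $\Phi\mathbf b=\boldsymbol\sigma$. Define the affine function
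$$
\mathsf Q(\mathbf m)=\sum_{\mathbf b}\pi_{\mathbf b}(\mathbf m)\,\mathbf b\mathbf b^T-1 .
$$
By construction, $\mathbf u^T\mathsf Q\mathbf u=b_0^2-1$. Write $\hat{\mathbf m}=N^{-1}\sum_i\mathbf b_i$ for the mean outcome, and $\mathbb E$ for its expectation in $\rho$.

**2. The generator.** Put $\mathcal G=(\Phi^{\otimes N})^{-1}\mathcal L^\dagger\Phi^{\otimes N}$, so that $\mathbb E\,\mathcal G\varphi=0$ for every $\varphi$. This operator is a sum of one-site terms of size $O(1)$ and two-site terms of size $O(1/N)$, each annihilating constants. Hence
$$
\mathcal G\varphi(\hat{\mathbf m})=\sum_{\boldsymbol\delta}R_{\boldsymbol\delta}\,[\varphi(\hat{\mathbf m}+\boldsymbol\delta)-\varphi(\hat{\mathbf m})],\qquad \sum|R_{\boldsymbol\delta}|\lesssim N,\qquad|\boldsymbol\delta|\lesssim1/N .
$$
The rates $R_{\boldsymbol\delta}$ are real and may be negative. Uniformly on $\mathcal T$,
$$
\sum R_{\boldsymbol\delta}\boldsymbol\delta=\mathbf F(\hat{\mathbf m})+O(1/N),\qquad N\sum R_{\boldsymbol\delta}\boldsymbol\delta\boldsymbol\delta^T=\tilde{\mathsf D}(\hat{\mathbf m})+O(1/N),
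$$
where $\tilde{\mathsf D}$ is a polynomial. At each fixed point,
$$
\tilde{\mathsf D}=\mathsf D-\mathsf A\mathsf Q-\mathsf Q\mathsf A^T. \tag{A1}
$$

To verify these statements, note that the interaction contributes $(4J/N)\sum_{j\ne i}\sigma_j^x\,\boldsymbol\sigma_i\times\mathbf e_x$ to $\mathcal L^\dagger\boldsymbol\sigma_i$. For $i\neq j$, $\mathcal L^\dagger(\boldsymbol\sigma_i\boldsymbol\sigma_j^T)$ obeys the Leibniz rule, except that the bond $(i,j)$ contributes
$$
(4J/N)\big[(\boldsymbol\sigma_i\times\mathbf e_x)\mathbf e_x^T+\mathbf e_x(\boldsymbol\sigma_j\times\mathbf e_x)^T\big].
$$
All these products involve distinct sites, so $\Phi^{-1}$ replaces each $\boldsymbol\sigma_i$ by $\mathbf b_i$. This gives the first moment. The second moment equals
$$
N^{-1}\sum_{i,j}\big[\mathcal G(\mathbf b_i\mathbf b_j^T)-(\mathcal G\mathbf b_i)\mathbf b_j^T-\mathbf b_i(\mathcal G\mathbf b_j)^T\big].
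$$
Use $\mathbf b\mathbf b^T=1+\mathsf Q(\mathbf b)$. At a fixed point, the terms $i=j$ give $-\mathsf A_0(\mathsf C_0+\mathsf Q)$ plus its transpose. The terms $i\ne j$ give $-4J(\mathbf m\times\mathbf e_x)\mathbf e_x^T\mathsf Q$ plus its transpose. Since $\mathsf A=\mathsf A_0+4J(\mathbf m\times\mathbf e_x)\mathbf e_x^T$, Eq. (A1) follows. In particular, $\mathbf u^T\tilde{\mathsf D}(\mathbf m_0)\mathbf u=2d_0$.

**3. A Lyapunov function.** Use the global polynomial coordinates $x$, $x_1=-2\Delta y-\Gamma x/2$ and $x_2=\Delta(1+z)-Jx^2$. The flow becomes
$$
\dot x=x_1,\qquad\dot x_1=-\Gamma x_1-U'(x)-8Jxx_2,\qquad\dot x_2=-\Gamma x_2,
$$
with $U=2J^2(x^2-x_0^2)^2$. Set
$$
V=\tfrac12x_1^2+U+\epsilon x_1U'+Z_0x_2^2,
$$
with $\epsilon$ small and then $Z_0$ large. Young's inequality gives $\mathbf F\cdot\nabla V\le-c(x_1^2+U'^2+x_2^2)$ on $\mathcal T$.

Let $R$ be $\sqrt N$ times the distance to the nearest of the three fixed points. Let $R_*$ be the same quantity for $\{\mathbf m_+,\mathbf m_-\}$. Then
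$$
N\,\mathbf F\cdot\nabla V\le-cR^2,\qquad\sqrt N|\nabla V|\lesssim R,\qquad cR_*^2\le NV\le CR_*^2 .
$$

**4. Concentration.** We add a term that removes weight from the unstable point. Let $\upsilon=\sqrt N\,\mathbf u\cdot\hat{\mathbf m}$ and $\upsilon_+=\sqrt N\,\mathbf u\cdot\mathbf m_+$, and set
$$
W=NV(\hat{\mathbf m})-Z\Big(\sqrt{1+\upsilon^2}-\sqrt{1+\upsilon_+^2}\Big),\qquad Z\ge1 .
$$
Then $|W-NV|\le ZR_*$. A jump changes $W$ by $O((R+Z)/\sqrt N)$. For $0<\theta\le1$ and $N\ge Z^2$, it follows that
$$
\mathcal Ge^{\theta W}\le\theta e^{\theta W}\big[\mathcal GW+C\theta(R^2+Z^2)\big].
$$
Where $\mathbf m_0$ is the nearest fixed point, $\sqrt N\,\mathbf u\cdot\mathbf F=\mu_0\upsilon+O(R^2/\sqrt N)$. Taylor expansion gives there
$$
\mathcal GW\le-cR^2+C-Z\Big[\frac{\mu_0\upsilon^2}{(1+\upsilon^2)^{1/2}}+\frac{d_0}{(1+\upsilon^2)^{3/2}}\Big]+\frac{CZ(1+R^2)}{\sqrt N}.
$$
The bracket is bounded below by a positive constant. Elsewhere $R=R_*$ and $\mathcal GW\le-cR^2+CZ(1+R)$. The constants here do not depend on $Z$.

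Choose $Z$ large, then $\theta$ small, then $N$ large. We obtain $\mathcal Ge^{\theta W}\le-\theta e^{\theta W}$ outside a set $\{R_*\le C\}$, and $\mathcal Ge^{\theta W}\lesssim1$ on that set. Since $\mathbb E\,\mathcal Ge^{\theta W}=0$, this gives $\mathbb E\,e^{\theta W}\lesssim1$, and hence
$$
\mathbb E\,e^{cR_*^2}\lesssim1. \tag{A2}
$$

**5. Return to the quantum state.** For small $\theta$ and a unit vector $\mathbf n$, both $\Phi(e^{\theta\mathbf n\cdot\mathbf b})$ and $e^{\theta\mathbf n\cdot\boldsymbol\sigma}$ equal $1+\theta\,\mathbf n\cdot\boldsymbol\sigma+O(\theta^2)$. Each is therefore at most $e^{C\theta^2}$ times the other. Such inequalities are preserved by tensor products.

Let $\mathcal V$ be the Naimark isometry of the measurement. For intervals $I,I'$ a fixed distance apart, Chernoff's bound gives
$$
\|\,1(\hat m_x\in I')\,\mathcal V\,1(S_x/N\in I)\|\le e^{-cN}.
$$
Together with Eq. (A2), this shows that $|S_x|\le Nx_0/2$ has exponentially small probability. It then shows that
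$$
\big\|\big(\mathcal VP_+-1(\hat m_x>0)\mathcal V\big)\rho^{1/2}\big\|_2\le e^{-cN}.
$$
So the outcome distribution of $\rho_+$ is within $e^{-cN}$, in total variation, of that of $\rho$ conditioned on $\hat m_x>0$.

Given $\hat{\mathbf m}$, the outcomes in a set $K$ of sites are a sample without replacement. Hoeffding's inequality [13] bounds the conditional expectation of $e^{\theta\mathbf n\cdot\sum_{i\in K}(\mathbf b_i-\hat{\mathbf m})}$ by $e^{C|K|\theta^2}$. Combining this with Eq. (A2), we find for all $K$ and all $|\theta|\le c$
$$
\mathrm{Tr}\,\rho_+\,e^{\theta\,\mathbf n\cdot(\mathbf S^K-|K|\mathbf m_+)}\lesssim e^{C|K|\theta^2}. \tag{A3}
$$
This proves the second statement of part (a).

**6. Central limit theorem.** Put $\hat{\mathbf y}=\sqrt N(\hat{\mathbf m}-\mathbf m_+)$. Apply $\mathbb E\,\mathcal G\varphi=0$ to $e^{i\mathbf p\cdot\hat{\mathbf y}}$ times a smooth cutoff around $\mathbf m_+$. By Eq. (A2), subsequential limit laws exist. The characteristic function $\psi$ of each one obeys
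$$
\mathbf p^T\mathsf A\nabla\psi=\tfrac12\,\mathbf p^T\tilde{\mathsf D}\mathbf p\;\psi,\qquad\psi(0)=1 .
$$
Integrating along $e^{\mathsf A^Tt}\mathbf p\to0$, and using Eqs. (4) and (A1), gives $\psi=\exp[-\frac12\mathbf p^T(\mathsf C+\mathsf Q)\mathbf p]$.

Now apply the central limit theorem for sampling without replacement, with population covariance $\mathsf C_0+\mathsf Q$. The normalized block sums are asymptotically Gaussian, with covariance (8) plus $\delta_{XX'}\mathsf Q$. Finally,
$$
\Phi^{-1}\big(e^{i\mathbf p\cdot\boldsymbol\sigma/\sqrt n}\big)=\exp\Big[\frac{i\,\mathbf p\cdot\mathbf b}{\sqrt n}+\frac{\mathbf p^T\mathsf Q(\mathbf b)\mathbf p}{2n}+O(n^{-3/2})\Big].
$$
The product of these factors over a block is bounded, and it cancels the extra $\mathsf Q$. Thus $\mathrm{Tr}\,\rho_+e^{i\sum_X\mathbf p_X\cdot\mathbf y^X}$ converges to the Gaussian characteristic function with covariance (8).

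## Appendix B: Decoupling of a small set of spins

We prove the first statement of part (a), together with the following estimate. If $\mathcal R_K$ replaces each spin of a set $K$ by $\tau$, then
$$
\|\rho_+-\mathcal R_K\rho_+\|_1\lesssim\sqrt{|K|/N}. \tag{B1}
$$

**1. Approximate stationarity.** Let $Y_{\alpha\beta}=P_\alpha\rho P_\beta$ for $\alpha,\beta=\pm$. The operators appearing in $\mathcal L$ change $S_x$ by at most 2. Their commutators with $P_\pm$ are therefore supported on $|S_x|\le2$, where $\rho$ has exponentially small weight. Hence $\|\mathcal LY_{\alpha\beta}\|_1\le e^{-cN}$.

Put $h_\alpha=\Delta\sigma^z-2\alpha Jx_0\sigma^x$ and $\delta_\alpha^K=S_x^K-\alpha|K|x_0$. Then
$$
H=\sum_ih_{\alpha,i}-\frac JN\big(\delta^K_\alpha+\delta_\alpha^{K^c}\big)^2+JNx_0^2 .
$$
The interaction terms involving $K$ are $V_\alpha=-(J/N)\,\delta_\alpha^K(\delta_\alpha^K+2\delta_\alpha^{K^c})$. Remove them by defining $\mathcal L'Y=\mathcal LY+i(V_\alpha Y-YV_\beta)$.

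This generator is the sum of a part acting on $K^c$ and of independent single-spin generators on $K$,
$$
\mathcal M_{\alpha\beta}Y=-i(h_\alpha Y-Yh_\beta)+\Gamma\big(\sigma^-Y\sigma^+-\tfrac12\{\sigma^+\sigma^-,Y\}\big).
$$
Each part generates complete contractions of the trace norm, since it is a block of a Lindbladian with an added control qubit. For $Y=Y_{\alpha\beta}$ and fixed $T$, it follows that
$$
\|Y-e^{T\mathcal L'}Y\|_1\le T\big(e^{-cN}+\|V_\alpha Y\|_1+\|YV_\beta\|_1\big). \tag{B2}
$$

**2. Single-spin relaxation.** Suppose $\mathcal M_{\alpha\beta}^*O=\mu O$, where the dual is defined by $\mathrm{Tr}(O\,\mathcal MY)=\mathrm{Tr}(Y\mathcal M^*O)$. Then
$$
\mathcal M_{\alpha\alpha}^*(O^\dagger O)=2\,\mathrm{Re}\,\mu\;O^\dagger O+\Gamma[O,\sigma^-]^\dagger[O,\sigma^-].
$$
Average this in the full-rank stationary state $(1+\mathbf m_\alpha\cdot\boldsymbol\sigma)/2$. If $\mathrm{Re}\,\mu\ge0$, we get $[O,\sigma^-]=0$. The same argument for $O^\dagger$ gives $[O,\sigma^+]=0$. So $O\propto1$, which forces $\alpha=\beta$ and $\mu=0$.

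Consequently $e^{T\mathcal M_{+-}}\to0$ and $e^{T\mathcal M_{++}}\to\mathcal R$ as $T\to\infty$. The Choi matrix of $\mathcal R$ is positive definite. We can therefore fix $T$ so that
$$
\|e^{T\mathcal M_{+-}}\|_\diamond\le\tfrac12,\qquad e^{T\mathcal M_{++}}=\tfrac34\mathcal R+\tfrac14\Lambda,
$$
where $\Lambda$ is a channel with $\Lambda\tau=\tau$.

**3. No coherence between the two states.** Take $|K|=1$ and $Y=Y_{+-}$. On the subspace $|S_x\mp Nx_0|\le\epsilon N$, we have $|V_\pm|\lesssim\epsilon$. By Eq. (A3), $\rho_\pm$ has exponentially small weight outside that subspace. Equation (B2) gives
$$
\|Y\|_1\le(\tfrac12+CT\epsilon)\|Y\|_1+e^{-c(\epsilon)N}.
$$
Taking $\epsilon$ small completes the proof of part (a).

**4. Proof of Eq. (B1).** Let $\varepsilon_n$ denote its left side for $|K|=n$. By Eq. (A3),
$$
\|V_+\rho_+\|_1\le(\mathrm{Tr}\,\rho_+V_+^2)^{1/2}\lesssim\sqrt{n/N}.
$$
On $K$, the map $e^{T\mathcal L'}$ is an average of the maps $\Lambda_{K'}\mathcal R_{K\setminus K'}$, where $K'$ contains each site of $K$ independently with probability $1/4$. Moreover,
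$$
(1-\mathcal R_K)\Lambda_{K'}\mathcal R_{K\setminus K'}=\Lambda_{K'}\mathcal R_{K\setminus K'}(1-\mathcal R_{K'}).
$$
Applying $1-\mathcal R_K$ inside Eq. (B2) gives $\varepsilon_n\le C\sqrt{n/N}+\mathbb E\,\varepsilon_{|K'|}$.

Since $\varepsilon_0=0$ and $\mathbb E\sqrt{|K'|}\le\sqrt n/2$, the finite number $\varepsilon_*=\max_{n\ge1}\varepsilon_n\sqrt{N/n}$ satisfies $\varepsilon_*\le C+\varepsilon_*/2$. This proves Eq. (B1).

## Appendix C: Convergence of the state and of its entropy

**1. Moments.** Equation (A3) bounds every moment of $\mathbf n\cdot\mathbf y$. Polarization gives the same for symmetrized products. The relations
$$
[y_a,y_b]=2i\epsilon_{abc}(m_c+y_c/\sqrt n)
$$
extend the bounds to all products.

On the state $|j,j-\ell\rangle$,
$$
y_2^2+y_3^2=\frac4n[\ell(2j-\ell)+j].
$$
Thus $\ell\lesssim y_2^2+y_3^2$ unless $y_\parallel<-s\sqrt n/2$. That event has exponentially small probability, and $\ell\le n$ always. So all moments of $\ell$ are bounded. The same holds for $t=y_\parallel+2\ell/\sqrt n+O(n^{-1/2})$.

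**2. Smoothing.** For $1/N\le\epsilon\le1/2$, replace $\lceil\epsilon n\rceil$ spins of each block by $\tau$, and symmetrize within the blocks. Call the resulting density $\varrho_N^\epsilon$. Equation (B1) gives
$$
\int\|\varrho_N-\varrho_N^\epsilon\|_1\,dt\lesssim\sqrt\epsilon. \tag{C1}
$$

We write the next formulas for one block. For two blocks there is one integral for each. Let $U=e^{i\mathbf p\cdot\boldsymbol\sigma/\sqrt n}$ and $\vartheta=|\mathbf p|/\sqrt n$. Let $\chi(U)$ be the expectation of $U^{\otimes n}$ in the smoothed state.

Fourier inversion on $SU(2)$, folded by $U\to-U$, gives
$$
\varrho_N^\epsilon(t)=\frac{2j+1}{2\pi^2n}\int_{\vartheta\le\pi/2}d^3p\;\frac{\sin^2\vartheta}{\vartheta^2}\,\chi(U)\,D^j(U)^\dagger, \tag{C2}
$$
where $D^j$ is the spin-$j$ representation. Each replaced spin contributes to $\chi$ a factor with $|\mathrm{Tr}\,\tau U|^2\le1-\eta^2\sin^2\vartheta$. Hence $|\chi|\le e^{-c\epsilon|\mathbf p|^2}$. For one block, this implies
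$$
\sup_t\|\varrho_N^\epsilon(t)\|\lesssim\epsilon^{-3/2}. \tag{C3}
$$

**3. Trace-norm convergence.** Fix $\epsilon$ and $t$. By Appendix A, $\chi(U)e^{-i\sqrt n\,\mathbf p\cdot\mathbf m}$ converges to a Gaussian characteristic function. Its covariance is (8) with $\mathsf C-\mathsf C_0$ multiplied by $(1-\epsilon)^2$.

Also $D^j(U)e^{-i\sqrt n\,\mathbf p\cdot\mathbf m}\to e^{i\mathbf p\cdot\mathbf y}$ strongly, with $\mathbf y$ as in Eq. (7). This is the usual contraction of a spin to an oscillator [14]: the generators converge on finite combinations of Fock states, which form a core.

By dominated convergence, the matrix elements of Eq. (C2) converge to the Weyl inversion formula for that Gaussian state, which we call $\varrho^\epsilon$. The densities $\varrho_N^\epsilon$ and $\varrho^\epsilon$ are positive and have total mass one. We may therefore restrict them to bounded $t$ and $\ell$ at an arbitrarily small cost in trace norm. It follows that $\int\|\varrho_N^\epsilon-\varrho^\epsilon\|_1\,dt\to0$.

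The same argument gives $\varrho^\epsilon\to\varrho$ as $\epsilon\to0$. With Eq. (C1), this proves part (b).

**4. Entropy.** Let $\varphi(u)=u\log u$. The relative entropy with respect to the Gaussian state $\gamma$ of Sec. IV is lower semicontinuous, and $\int\mathrm{Tr}\,\varrho_N\log\gamma$ converges by the moment bounds. Hence
$$
\liminf\int\mathrm{Tr}\,\varphi(\varrho_N)\ge\int\mathrm{Tr}\,\varphi(\varrho).
$$

For the opposite inequality, take $\epsilon=Cu^{-2/3}$ with $u$ large. Equation (C3) gives $\varrho_N^\epsilon\le u$, and Eq. (C1) then gives
$$
\int\mathrm{Tr}\,(\varrho_N-u)_+\,dt\lesssim u^{-1/3}. \tag{C4}
$$
If this $\epsilon$ is below $1/N$, the left side vanishes, because $\|\varrho_N\|\le\sqrt n/2$.

Let $\varphi_{\delta,L}$ equal $u\log\delta$ on $[0,\delta]$, equal $\varphi$ on $[\delta,L]$, and continue along the tangent beyond $L$. Then
$$
\varphi(u)\le\varphi_{\delta,L}(u)+\int_L^\infty(u-u')_+\,\frac{du'}{u'} .
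$$
By Eq. (C4), the last term contributes $O(L^{-1/3})$, uniformly in $N$. The function $\varphi_{\delta,L}$ is Lipschitz and vanishes at zero, so Lidskii's inequality makes $\int\mathrm{Tr}\,\varphi_{\delta,L}$ continuous in trace norm. Letting $N\to\infty$, then $L\to\infty$ and $\delta\to0$, proves part (c). $\square$

## Appendix D: Convergence of the entanglement measures

**Negativity.** Changing the basis used for the transposition conjugates $Y^{T_B}$ by a unitary on $B$. If $Y$ is invariant under permutations within $A$ and within $B$, we can therefore transpose in the total-spin basis. This gives $\|Y^{T_B}\|_1\le(N+1)\|Y\|_1$, so exponentially small errors can be ignored.

By part (a), we may then treat $\rho_\pm$ as supported on opposite signs of $S_x^B$. Transposition in the $\sigma^x$ basis preserves these supports. Thus
$$
\|\rho^{T_B}\|_1=\|\rho_+^{T_B}\|_1+o(1)=\int\|\varrho_N(t)^{T_B}\|_1\,dt+o(1).
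$$
Write $\varrho_N=\sum_{\ell,\ell'}\varrho_N^{\ell\ell'}\otimes|\ell\rangle\langle\ell'|_B$, and let $p_\ell$ be the probability of occupation $\ell$ in $B$. Positivity and the moment bounds give
$$
\int\|\varrho_N^{\ell\ell'}\|_1\,dt\le\sqrt{p_\ell p_{\ell'}}\lesssim(1+\ell)^{-2}(1+\ell')^{-2}.
$$
This bound is summable, and each term converges by part (b). Hence $\int\|\varrho_N^{T_B}\|_1\to\int\|\varrho^{T_B}\|_1$. The dependence on $t$ enters the conditional state only through local displacements, which do not change its negativity.

**Fisher information.** We use three properties of the Fisher information $F_Q(\rho,O)$.

- It is additive over direct sums, when extended homogeneously to unnormalized states.
- Its square root is a seminorm in $O$, bounded by $2(\mathrm{Tr}\,\rho O^2)^{1/2}$.
- For states, $|F_Q(\rho,O)-F_Q(\rho',O)|\le C\|O\|^2\|\rho-\rho'\|_1^{1/2}$, with $C$ independent of the dimension [15].

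Replace $O=\mathbf n\cdot\mathbf S/2$ by $P_+OP_++P_-OP_-$. The difference is supported near $S_x=0$, so the error is exponentially small. Part (a) then gives
$$
F_Q(\rho,O)=\tfrac12[F_Q(\rho_+,O)+F_Q(\rho_-,O)]+o(1).
$$

For $\rho_+$, additivity gives $f_{\mathbf n}=\frac14\int F_Q(\varrho_N(t),\mathbf n\cdot\mathbf y)\,dt$. The part of $y_\parallel$ that is constant within each sector can be dropped. Replace the remaining generator by the transverse operator of Eq. (7), truncated to $\ell\le L$. By the moment bounds, the error in $\sqrt{f_{\mathbf n}}$ vanishes as $N\to\infty$ and then $L\to\infty$.

The truncated generator is bounded, so part (b) and the continuity bound give convergence at each $L$. Removing the truncation yields the Fisher information of the conditional Gaussian state, which is Eq. (15).
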